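\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\kb}{\overline{k}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\wid}{\on{wd}}
\newcommand{\End}{\on{End}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\pr}{\on{pr}}
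\newcommand{\Frob}{\on{Frob}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title{On local systems that do not come from abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth curve over a finite field, other than a complete curve of genus at most one.
We show that $X$ carries local systems of geometric origin that do not come from abelian varieties,
answering a question of Brommer-Wierig and Lam. For every $d$, we construct a smooth projective family
of $d$-folds over all of $X$ whose middle cohomology is not generated by cohomology of degree less than $d$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Brommer-Wierig and Lam \cite{BL} showed that a curve over a finite field acquires, \emph{once enough points are removed},
an $\ell$-adic local system of geometric origin that cannot be built from abelian varieties. They asked
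\cite[Question 1.2.1]{BL} whether every curve of negative Euler characteristic carries such a local system, with no
points removed. We prove that it does.

\medskip

Let $X$ be a smooth curve over $\Fq$ that is not complete of genus $\leq 1$. We establish the following:

\begin{enumerate}

\item There is a local system of geometric origin on $X$ that does not come from abelian varieties, even after
passing to an open subset or to a ramified cover.

\item For every $d$, the $d$-th cohomology of some smooth projective family of $d$-folds over $X$ is not generated
by cohomology of degree $<d$ (Theorem \ref{t:main}).

\item When $X$ is complete, such examples are supplied by iterated Kodaira fibrations over \'etale covers of $X$.
Their monodromy contains $SL_N$, and their Frobenius slopes spread over almost the whole interval $[0,d]$
(Theorem \ref{t:tower}).

\item Over $\overline{\mathbb F}_q$ there are infinitely many examples of one and the same rank (Theorem \ref{t:many}).

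\end{enumerate}

\ssec{Generation in bounded degree}

\sssec{}

Put $k=\Fq$. Let $X_0$ be a smooth geometrically connected curve over $k$, and let $X$ be its base change to $\kb$.
Fix a prime $\ell\neq p:=\on{char}(k)$.

\medskip

We say that a lisse $\Ql$-sheaf $\CV$ on $X$ is \emph{generated in degree $\leq e$} if there exist

\begin{itemize}

\item a non-constant map $X'\to X$ from a smooth connected curve,

\item finitely many smooth proper maps $g_j:Z_j\to X'$, of any relative dimensions, and integers $i_j\leq e$,

\end{itemize}

\noindent such that $\CV|_{X'}$ belongs to the Tannakian category generated by the sheaves $R^{i_j}g_{j*}\Ql$.
For a sheaf on $X_0$, the term refers to its pullback to $X$.

\medskip

A local system \emph{comes from abelian varieties}, in the sense of \cite[Definition 2.2.1]{BL}, if it lies in the
Tannakian category generated by $R^1$ of an abelian scheme. It is then generated in degree $\leq 1$.
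So the question of \cite{BL} is answered by the case $d=2$ of the next statement.

\begin{thm} \label{t:main}
Assume that $X_0$ is not complete of genus $\leq 1$. For every $d\geq 1$ there exist a smooth projective map
$f:Z_0\to X_0$ of relative dimension $d$ and an irreducible direct summand of $R^df_*\Ql$ that is not
generated in degree $\leq d-1$.
\end{thm}

The assumption cannot be dropped. A complete curve of genus $\leq 1$ has abelian geometric fundamental group,
so a local system of geometric origin on it has finite geometric monodromy, by \cite[1.3.9 and 3.4.1]{De3}.

\begin{thm} \label{t:many}
Let $X$ be as in Theorem \ref{t:main}, and let $e\geq 0$. There are infinitely many pairwise non-isomorphic irreducible
local systems of geometric origin on $X$, all of the same rank, none of which is generated in degree $\leq e$.
\end{thm}

\sssec{}

The problem goes back to Deligne \cite[Sect. 7]{De2}. He observed that over $\mathbb C$ the Hodge structure on the Lie algebra
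of the Mumford--Tate group can prevent a motive from being generated by abelian varieties. Schoen \cite{Sch} used this
idea to find varieties that are not dominated by products of varieties of smaller dimension.

\medskip

Over a finite field the situation is different. The Tate conjecture and Honda--Tate theory predict that abelian varieties
generate all motives over a point. To our knowledge, the strongest previous result over a curve is
\cite[Theorem 1.1.2]{BL}. It replaces Hodge numbers by Frobenius slopes, and it obtains examples by pulling back
hypergeometric sheaves along a map to $\mathbb P^1$. The points lying over $0,1,\infty$ have to be removed.

\sssec{}

The ranks of our local systems are large. We do not prove the further expectation of \cite{BL} that most
local systems on $X$ fail to come from abelian varieties. We prove this only within certain families
(see Sect. \ref{sss:many}). Nor do we say anything about the conjecture that those of rank two always do come from abelian varieties.

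\ssec{The width}

\sssec{}

The Zariski closure of a Frobenius element contains a cocharacter that records the $p$-adic valuations of its eigenvalues.
Since Frobenius normalizes the geometric monodromy group, this cocharacter acts on the Lie algebra of that group.
Generation in degree $\leq e$ confines the resulting slopes to $[-e,e]$.

\medskip

Call the difference between the largest and the smallest slope of $\CW$ at a point its \emph{width} there.
Let $\wid(\CW)$ be the supremum of the widths over all points. Say that $\CW$ has \emph{big monodromy} if its
rank $N$ is at least $2$ and its geometric monodromy group contains $SL_N$.
Then a local system with big monodromy and $\wid(\CW)>e$ is not generated in degree $\leq e$
(Proposition \ref{p:criterion}).

\sssec{}

A \emph{tower of height $d$} over a curve is a composite $g$ of $d$ smooth projective maps of relative dimension one.
A local system \emph{has height $d$} if it is a direct summand of $R^dg_*\Ql$ for such a tower. Its width is then at most $d$.

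\begin{thm} \label{t:tower}
Let $X$ be complete of genus $\geq 2$, and let $d\geq 1$ and $\epsilon>0$. There exist a connected finite \'etale cover $T\to X$
and a local system $\CW$ of height $d$ on $T$ with big monodromy and $\wid(\CW)>d-\epsilon$.
\end{thm}

\ssec{The transform}

\sssec{}

On a complete curve there is no local monodromy from which to read off the monodromy group. There is also no explicit family
whose Newton polygons one can compute. We get around both difficulties by letting a character vary.

\medskip

The construction of Kodaira and Parshin \cite{Ko,Pa} provides \'etale covers $T\to Y\to X$ and a rank one sheaf $\CK$ on $T\times Y$
that is ramified along two disjoint graphs. Given a local system $\CV$ on $Y$ and a character $\chi$ of the fundamental group
of the Jacobian $J$ of $Y$, we form the local system on $T$ with fibers
$$\CW_{\chi,t}=H^1(Y,\CK|_{\{t\}\times Y}\otimes \CV\otimes \CL_\chi).$$

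\sssec{}

The argument rests on two facts:

\begin{itemize}

\item For \emph{most} $\chi$, the fourth moment of the monodromy group of $\CW_\chi$ equals $2$.

\item For \emph{some} $\chi$, the width of $\CW_\chi$ exceeds that of $\CV$ by almost $1$.

\end{itemize}

The first follows from Weissauer's generic vanishing theorem \cite{We}. The second comes from Fourier inversion on
the finite group $J(\mathbb F_{q^n})$, read $p$-adically. The denominator $|J(\mathbb F_{q^n})|$ has bounded valuation along a suitable
progression of $n$, so it is negligible next to $q^n$.

\medskip

We need a single $\chi$ with both properties. The exceptional characters of the first fact lie in finitely many cosets, and
we remove them from the inversion formula by inserting a suitable product. The construction can then be iterated.

\sssec{}

The idea that a generic character twist forces big monodromy is due to Lawrence and Sawin \cite{LS}; see also \cite{JKLM}.
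The fourth moment criterion is Larsen's \cite{Ka}. Its use for sheaves on a curve inside its Jacobian, by way of the
Sidon property of the curve, is taken from Forey, Fres\'an and Kowalski \cite{FFK}. Over $\mathbb C$, the monodromy of
Kodaira--Parshin families is studied in \cite{LLS}. What we add is the estimate for the slopes, its combination with generic
vanishing, and the iteration.

\ssec{Structure of the paper}

Sect. \ref{s:slopes} treats the obstruction given by the width. In Sect. \ref{s:transform} we define the transform, state its
properties as Theorem \ref{t:transform}, and derive the three theorems above. The part of Theorem \ref{t:transform} that
concerns monodromy is proved in Sect. \ref{s:monodromy}, and the parts that concern the width in Sect. \ref{s:width}.

\ssec{Conventions and notation}

\sssec{}

Varieties without the subscript $0$ are defined over $\kb$, and curves are smooth and connected. In the body of the paper,
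a \emph{local system} is a lisse $\Ql$-sheaf on a model over some finite subfield of $\kb$. We enlarge this subfield whenever convenient.
Cohomology and monodromy groups are always geometric. The extension of $k$ of degree $n$ is denoted $k_n$,
and $\Frob$ is the geometric Frobenius.

\sssec{}

Fix a valuation $v:\Ql^\times\to \BQ$ with $v(p)=1$, and let $\CO_v$ be its valuation ring. Let $\CV$ be a local system and $x$ a point,
both defined over $k_n$. The \emph{slopes} of $\CV$ at $x$ are the numbers $v(\alpha)/v(q^n)$, where $\alpha$ runs over
the eigenvalues of Frobenius on $\CV_x$. They do not depend on $n$. Slopes of cohomology groups are defined in the same way.

\medskip

We write $\wid_x(\CV)$ for the width at $x$. It is unchanged by rank one twists. The slopes of $\End(\CV)$ at $x$ lie in the interval
$[-\wid_x(\CV),\wid_x(\CV)]$, and both ends are attained.

\sssec{} \label{sss:Deligne}

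We use the following theorems of Deligne. Let $g$ be a smooth proper map to a smooth variety.

\begin{enumerate}

\item The Frobenius eigenvalues of $R^ig_*\Ql$ are algebraic integers of weight $i$ \cite[3.3.9]{De3}. Applying this to an
eigenvalue and to its complex conjugate shows that all slopes lie in $[0,i]$.

\item The sheaf $R^ig_*\Ql$ is geometrically semi-simple \cite[3.4.1(iii)]{De3}.

\item If $g$ is projective, then $Rg_*\Ql\simeq \bigoplus_i R^ig_*\Ql[-i]$, by \cite{De1} and \cite[4.1.1]{De3}.

\item A rank one local system on a curve is the product of one of finite order and a geometrically constant one
\cite[1.3.4]{De3}. So it has the same slope at all points.

\end{enumerate}

\section{Slopes as an obstruction} \label{s:slopes}

This section relates the width to generation in bounded degree. The criterion is that of \cite[Proposition 3.1.2]{BL},
extended to all degrees and to points where the generating families degenerate.

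\ssec{Statement of the result}

\begin{prop} \label{p:criterion}
Let $\CW$ be a local system with big monodromy on a curve $T$. If $\CW$ is generated in degree $\leq e$, then $\wid(\CW)\leq e$.
\end{prop}

\ssec{Slopes in the cohomology of a curve}

The next lemma is Deligne's integrality argument; compare \cite[Sect. 1.10]{De3}.

\begin{lem} \label{l:integral}
Let $\CM$ be a local system on a curve $T$, and let $U\subset T$ be a dense affine open subset. Suppose that all slopes of $\CM$
at all points of $U$ are $\geq a$. Then:

\smallskip

\noindent{\em(a)} All slopes of $H^1_c(U,\CM)$ are $\geq a$.

\smallskip

\noindent{\em(b)} All slopes of $\CM$ at all points of $T$ are $\geq a$.
\end{lem}

\begin{proof}
We may assume that $a$ is rational, that everything is defined over $k$, and that $U$ has a $k$-point $u$.
Choose $c\in \Ql$ with $v(c)=-a\cdot v(q)$, and put
$$P_i(z)=\det(1-cz\Frob,H^i_c(U,\CM)).$$
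We have $P_0=1$ because $U$ is affine. By the trace formula, $P_1/P_2$ is an Euler product all of whose factors lie in $\CO_v[\![z]\!]$.
The group $H^2_c(U,\CM)$ is a quotient of $\CM_u(-1)$, so $P_2\in \CO_v[z]$. Hence $P_1\in \CO_v[z]$, which is (a).

\medskip

For (b), let $t\notin U$. After shrinking $U$ we may assume that $U\cup\{t\}$ is affine. Then $H^0_c(U\cup \{t\},\CM)=0$, so
$\CM_t$ injects into $H^1_c(U,\CM)$. Now apply (a).
\end{proof}

\ssec{Proof of Proposition \ref{p:criterion}}

\sssec{}

Choose $T'\to T$ and sheaves $\CH_j=R^{i_j}g_{j*}\Ql$ on $T'$ as in the definition. Set $\CH=\bigoplus_j\CH_j$, and descend everything
to a finite field. Let $G_\CH$, $G_\CW$ and $G$ be the monodromy groups on $T'$ of $\CH$, $\CW$ and $\CH\oplus \CW$.

\medskip

The projection $G\to G_\CW$ is surjective. The projection $G\to G_\CH$ is an isomorphism by assumption.
The image of $\pi_1(T')$ in $\pi_1(T)$ has finite index, so $G_\CW$ still contains $SL_N$.

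\sssec{}

The arithmetic fundamental group normalizes the three groups. Hence their Lie algebras are local systems, and the two projections
induce maps of local systems. It follows that $\fsl(\CW)|_{T'}$ is a subquotient of $\bigoplus_j\End(\CH_j)$.

\medskip

By Sect. \ref{sss:Deligne}(1), the slopes of $\End(\CW)$ are therefore $\geq -e$ at every point in the image of $T'$. This image is
a dense open subset of $T$. By Lemma \ref{l:integral}(b), the same bound holds at every point of $T$.

\qed[Proposition \ref{p:criterion}]

\section{A transform on local systems} \label{s:transform}

Here we set up the inductive step and reduce the main results to it. Throughout, $B$ is a complete curve of genus $g_B\geq 2$.

\ssec{Two auxiliary covers}

\sssec{}

Choose a prime $r\geq 5$ different from $p$. Let $Y\to B$ be the connected \'etale Galois cover with group
$$\Gamma=H_1(B,\BZ/r)\simeq (\BZ/r)^{2g_B}.$$
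The existence of \'etale covers of large gonality is known from \cite{Ta}. The following special case is all we need.

\begin{lem} \label{l:gonality}
The curve $Y$ has no non-constant rational function of degree $\leq 4$. Equivalently, linearly equivalent effective divisors
of degree $\leq 4$ on $Y$ are equal.
\end{lem}

\begin{proof}
Suppose that $\phi$ is such a function. Let $L\subset \kb(Y)$ be the field generated by the $\Gamma$-conjugates of $\phi$,
and let $Y_L$ be the corresponding curve. We use Castelnuovo's inequality \cite[Theorem 3.11.3]{St}: a compositum of two function fields
of genera $g_1,g_2$, having degrees $n_1,n_2$ over them, has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.

\medskip

If $L$ is generated by at most two conjugates, its genus is at most $9$. Otherwise, two conjugates generate a subfield of index $2$ in $\kb(Y)$,
and a third generates the rest. The genus is then at most $2\cdot 9+3=21$.

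\medskip

The group $\Gamma$ acts freely on $Y_L$. Indeed, an element of order $r$ fixing a point of $Y_L$ would permute the at most four
points of $Y$ above it, and so would fix them. Hence $|\Gamma|\geq 5^4$ divides $2g(Y_L)-2$, which forces $g(Y_L)=1$.
But a free action on a curve of genus one is by translations, and the $r$-torsion of an elliptic curve has rank $2<2g_B$.
\end{proof}

\sssec{}

Fix $1\neq \sigma\in \Gamma$; it has no fixed points on $Y$. Let $J$ be the Jacobian of $Y$. For a connected finite \'etale cover $\tau:T\to Y$,
consider the divisors
$$D_0=\{(t,\tau t)\} \quad \text{and} \quad D_1=\{(t,\sigma\tau t)\}$$
in $T\times Y$. They are disjoint, and each is \'etale over both $T$ and $Y$.

\begin{lem} \label{l:root}
One can choose $T$ so that $\CO(D_0-D_1)$ is the $\ell$-th power of a line bundle.
\end{lem}

\begin{proof}
Pull back the isogeny $[\ell]:J\to J$ along the map $y\mapsto [y-\sigma y]$, and let $T'$ be a connected component of the result.
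The map $T'\to J$ defines a line bundle $\CM$ on $T'\times Y$ with
$$\CM^{\otimes \ell}\simeq \CO(D_0-D_1)\otimes \pr_{T'}^*\CN$$
for some line bundle $\CN$ on $T'$. Let $T\to T'$ be a connected \'etale cover of degree $\ell$. The pullback of $\CN$ to $T$
has degree divisible by $\ell$, and is therefore an $\ell$-th power.
\end{proof}

\sssec{} \label{sss:K}

Fix such a $T$ and such a root. We obtain a $\mu_\ell$-cover $S\to T\times Y$ that is totally ramified along $D_0\cup D_1$ and \'etale elsewhere.
Near $D_i$ it is given by extracting an $\ell$-th root of a local equation of $D_i$. Hence $S$ is smooth and projective
over both $T$ and $Y$.

\medskip

Let $\CK$ and $\CK^\vee$ be the summands of the direct image of $\Ql$ on which $\mu_\ell$ acts by a fixed non-trivial character and by its inverse.
They are the extensions by zero of mutually dual rank one sheaves of finite order on the complement of $D_0\cup D_1$.

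\medskip

Since the $D_i$ are transversal to all fibers of both projections, we have:

\begin{itemize}

\item The restriction $\CK_t$ of $\CK$ to $\{t\}\times Y$ is ramified exactly at $\tau t$ and $\sigma\tau t$.

\item The restriction $\CK_y$ of $\CK$ to $T\times \{y\}$ is ramified at $t$ if and only if $y\in \{\tau t,\sigma\tau t\}$.

\end{itemize}

\ssec{Definition of the transform}

\sssec{}

For a local system $\CU$ on $Y$, put
$$\Phi(\CU)=R^1\pr_{T*}(\CK\otimes \pr_Y^*\CU), \qquad \Phi^\vee(\CU)=R^1\pr_{T*}(\CK^\vee\otimes \pr_Y^*\CU).$$

\begin{lem} \label{l:Phi}
These sheaves are lisse of rank $2g(Y)\cdot \on{rk}(\CU)$, and the corresponding direct images in degrees $\neq 1$ vanish. Moreover,
$$\Phi^\vee(\CU^\vee)\simeq \Phi(\CU)^\vee(-1).$$
Apart from the value of the rank, the same holds with the roles of $T$ and $Y$ exchanged.
\end{lem}

\begin{proof}
The sheaves are $\mu_\ell$-eigensummands of the direct image of a lisse sheaf under the smooth projective map $S\to T$.
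So they are lisse, and Poincar\'e duality gives the displayed formula.

\medskip

The sheaf $\CK_t\otimes \CU$ is extended by zero from an affine open subset. The inertia group at each of the two missing points acts on it
through a non-trivial tame scalar character. Hence its $H^0$ and $H^2$ vanish, and the Euler characteristic formula gives the rank.
The argument for the other projection is the same.
\end{proof}

\sssec{} \label{sss:Lang}

Let $\widehat J$ be the group of characters of finite order of $\pi_1(J)$. For $\chi\in \widehat J$, let $\CL_\chi$ be the corresponding
rank one local system, with an arithmetic structure of finite order. We embed $\iota:Y\to J$ by means of a base point.

\medskip

If $J$ is defined over $k$, the Lang covering attaches to each character $\chi$ of $J(k_n)$ a sheaf $\CL_\chi$ over $k_n$ with trace function $\chi$.
This covering is geometrically connected, so the characters of $J(k_n)$ form a subgroup of $\widehat J$.
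The construction is compatible with restriction to abelian subvarieties defined over $k$.

\medskip

Following \cite{KW}, we call a subset of $\widehat J$ \emph{thin} if it is contained in a finite union of sets of the form
\begin{equation} \label{e:coset}
\{\chi\,:\,\chi|_{\pi_1(A)}=\psi\},
\end{equation}
where $A\subset J$ is a \emph{non-zero} abelian subvariety and $\psi$ is a character of $\pi_1(A)$.

\medskip

Suppose that $A$ is defined over $k$. Then all characters of $J(k_n)$ that lie in \eqref{e:coset} have the same restriction to $A(k_n)$.
In particular, the proportion of characters of $J(k_n)$ lying in a given thin set tends to $0$ as $n\to\infty$.

\sssec{}

From now on, $\CV$ is a local system of height $d\geq 0$ on $B$ whose pullback to $Y$ is geometrically irreducible.
We denote this pullback by $\CV$ as well, and set
$$\CW_\chi=\Phi(\CV\otimes \iota^*\CL_\chi), \qquad \chi\in \widehat J.$$
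The rank $N\geq 2$ of $\CW_\chi$ is independent of $\chi$.

\begin{lem} \label{l:height}
The local system $\CW_\chi$ has height $d+1$.
\end{lem}

\begin{proof}
Let $Z\to B$ be a tower of height $d$ that gives rise to $\CV$. Let $\widetilde Y\to Y$ be a finite \'etale cover trivializing $\iota^*\CL_\chi$.
Put $\widetilde S=S\times_Y\widetilde Y$, and consider
$$\widetilde S\times_BZ\overset{g}\longrightarrow \widetilde S\overset{h}\longrightarrow T.$$
This is a tower of height $d+1$.

\medskip

The pullback of $\CV$ to $\widetilde S$ is a summand of $R^dg_*\Ql$. The sheaf $\CK\otimes \pr_Y^*\iota^*\CL_\chi$ is a summand of the direct image of $\Ql$
under the finite map $\widetilde S\to T\times Y$. So $\CW_\chi$ is a summand of $R^1h_*R^dg_*\Ql$.
By Sect. \ref{sss:Deligne}(3), the latter is a summand of $R^{d+1}(h\circ g)_*\Ql$.
\end{proof}

\ssec{Statement of the result}

\begin{thm} \label{t:transform} \hfill

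\smallskip

\noindent{\em(a)} For all $\chi$ outside a thin set, either $\CW_\chi$ has big monodromy or $\wid(\CW_\chi)=0$.

\smallskip

\noindent{\em(b)} For every thin set $\Theta$, every point $b\in B$ and every $\epsilon>0$, there is $\chi\notin \Theta$ with
$$\wid(\CW_\chi)>\wid_b(\CV)+1-\epsilon.$$

\smallskip

\noindent{\em(c)} For every $\chi$ we have $2\wid(\CW_\chi)+1\geq \wid(\CV)$. Each geometric isomorphism class occurs among the $\CW_\chi$
for only finitely many $\chi$.
\end{thm}

We grant this theorem for now and derive the results of the introduction.

\ssec{Proofs of the main theorems}

\sssec{Proof of Theorem \ref{t:tower}}

We may assume that $\epsilon<1$. We show by induction on $d\geq 0$ that there exist a connected finite \'etale cover $B\to X$,
a point $b\in B$, and a local system $\CV$ of height $d$ on $B$ such that:

\begin{itemize}

\item $\wid_b(\CV)>d-\epsilon$;

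\item $\CV$ is constant of rank one if $d=0$, and has big monodromy if $d\geq 1$.

\end{itemize}

For $d=0$ take $B=X$. For the inductive step, choose $(B,b,\CV)$ for $d$ and $\epsilon/2$. In either case $\CV$ stays geometrically irreducible on $Y$.
Apply Theorem \ref{t:transform}(b), with $\epsilon/2$, to the thin set provided by part (a). We get $\chi$ with
$$\wid(\CW_\chi)>d+1-\epsilon>0.$$
By part (a), $\CW_\chi$ has big monodromy. It has height $d+1$ by Lemma \ref{l:height}, and $T\to Y\to B\to X$ is finite \'etale.

\qed[Theorem \ref{t:tower}]

\sssec{} \label{sss:X1}

Now let $X$ be as in Theorem \ref{t:main}. It has a connected finite \'etale cover $X_1$ whose smooth completion $\overline X_1$ has genus $\geq 2$.

\medskip

If $X$ is complete, take $X_1=X$. If $X$ is affine, take the cover $z^p-z=\phi$, where $\phi$ has a single pole, located at a point at infinity,
of large order prime to $p$. By the Riemann--Hurwitz formula, the genus of this cover grows with the order of the pole.

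\sssec{} \label{sss:descent}

Let $T\to \overline X_1$ be a connected finite \'etale cover, let $T^\circ\subset T$ be the preimage of $X_1$, and let $\varpi:T^\circ\to X$ be the resulting finite \'etale map.
Let $\CW$ be a local system on $T$ with big monodromy and $\wid(\CW)>e$. Then no irreducible summand $\CV'$ of $\varpi_*(\CW|_{T^\circ})$ is generated in degree $\leq e$.

\medskip

Indeed, by adjunction $\CW|_{T^\circ}$ is a quotient of $\varpi^*\CV'$. Generation in degree $\leq e$ is inherited by pullbacks under $\varpi$ and by quotients.
It also passes from $T^\circ$ to $T$, by definition. So $\CW$ would be generated in degree $\leq e$, contrary to Proposition \ref{p:criterion}.

\medskip

This applies equally to summands taken over $\kb$ and to summands taken over a finite field. In both settings $\varpi_*(\CW|_{T^\circ})$ is semi-simple,
being induced from an irreducible representation of a subgroup of finite index.

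\sssec{Proof of Theorem \ref{t:main}}

Apply Theorem \ref{t:tower} to $\overline X_1$ with $\epsilon=1$. We obtain a tower $Z\to T$ of height $d$ and a summand $\CW$ of its $d$-th cohomology,
with big monodromy and $\wid(\CW)>d-1$. All of these data descend to a finite extension $k'$ of $k$.

\medskip

Let $Z_0\to T_0^\circ$ be the restriction of the descended tower. The composite
$$\varpi:T_0^\circ\to X_0\otimes_kk'\to X_0$$
is finite \'etale. So $f:Z_0\to X_0$ is smooth and projective of relative dimension $d$, and $\varpi_*(\CW|_{T^\circ_0})$ is a summand of $R^df_*\Ql$.
By Sect. \ref{sss:descent}, any of its irreducible summands has the required property.

\qed[Theorem \ref{t:main}]

\sssec{Proof of Theorem \ref{t:many}} \label{sss:many}

By Theorem \ref{t:tower}, there are a connected finite \'etale cover $B\to \overline X_1$ and a local system $\CV$ on $B$, of some height,
with big monodromy and $\wid(\CV)>2e+1$. By Theorem \ref{t:transform}(c), we have $\wid(\CW_\chi)>e$ for \emph{every} $\chi$.

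\medskip

By part (a), $\CW_\chi$ has big monodromy for all $\chi$ outside a thin set. For each such $\chi$, choose a geometrically irreducible summand $\CV_\chi$
of $\varpi_*(\CW_\chi|_{T^\circ})$ over $\kb$. It is of geometric origin, and it is not generated in degree $\leq e$ by Sect. \ref{sss:descent}.
Note that this conclusion holds for a proportion of the characters of $J(k_n)$ that tends to $1$.

\medskip

The ranks of the $\CV_\chi$ are bounded. Each $\varpi^*\CV_\chi$ has finitely many irreducible constituents, one of which is $\CW_\chi|_{T^\circ}$.
By the second assertion of part (c), the $\CV_\chi$ therefore fall into infinitely many isomorphism classes. Infinitely many of these have the same rank.

\qed[Theorem \ref{t:many}]

\section{The monodromy of the transform} \label{s:monodromy}

This section contains the proof of Theorem \ref{t:transform}(a).

\ssec{Reduction to the fourth moment}

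\sssec{}

We will show:

\begin{prop} \label{p:moment}
For all $\chi$ outside a thin set, the space
$$H^2(T,\CW_\chi^{\otimes 2}\otimes (\CW_\chi^\vee)^{\otimes 2})$$
has dimension $2$.
\end{prop}

\sssec{}

Let us deduce Theorem \ref{t:transform}(a), following Larsen. Let $\chi$ be as in the proposition. Let $W$ be a fiber of $\CW_\chi$, and let $G\subset GL(W)$
be the monodromy group. It is reductive by Lemma \ref{l:height} and Sect. \ref{sss:Deligne}(2).

\medskip

The proposition says that $\End(W)=\Ql\oplus \fsl(W)$ has a two-dimensional algebra of $G$-endomorphisms. Hence $\fsl(W)$ is an irreducible representation of $G$.

\medskip

Let $\overline G$ be the image of $G$ in $PGL(W)$. Its Lie algebra is a subrepresentation of $\fsl(W)$, so it is either everything or zero.
In the first case $G\supset SL(W)$.

\medskip

In the second case $\overline G$ is finite. The Frobenius at any point normalizes $\overline G$, so some power of it centralizes $\overline G$.
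By Schur's lemma, this power acts on $\fsl(W)$ by a scalar. The scalar is $1$, because the action preserves the Lie bracket.
So all ratios of Frobenius eigenvalues are roots of unity, and $\wid(\CW_\chi)=0$.

\qed[Theorem \ref{t:transform}(a)]

\ssec{Proof of Proposition \ref{p:moment}, Step 1}

\sssec{}

We move the computation to $J$. The tool is the following theorem of Weissauer \cite{We}; see also \cite[Chapter 2]{FFK}.

\begin{thm} \label{t:We}
Let $P$ be a perverse $\Ql$-sheaf on the abelian variety $J$, and suppose that both descend to a finite field.
Then for all $\chi$ outside a thin set,
$$H^i(J,P\otimes \CL_\chi)=0 \quad \text{for } i\neq 0.$$
\end{thm}

\sssec{}

Let $\CG$ be the sheaf on $T\times Y^4$ obtained as the tensor product of

\begin{itemize}

\item the pullbacks of $\CK\otimes \pr_Y^*\CV$ under the first two projections to $T\times Y$, and

\item the pullbacks of $\CK^\vee\otimes \pr_Y^*\CV^\vee$ under the last two.

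\end{itemize}

Define
$$\mu:Y^4\to J, \qquad (y_1,y_2,y_3,y_4)\mapsto [y_1+y_2-y_3-y_4].$$
Let $M$ be the derived direct image of $\CG$ under $T\times Y^4\to Y^4\overset{\mu}\to J$. This complex does not depend on $\chi$,
and it descends to a finite field.

\sssec{}

The pullback $\mu^*\CL_\chi$ is the external product of two copies of $\iota^*\CL_\chi$ and two copies of its inverse.
By Lemma \ref{l:Phi} and the K\"unneth formula, the direct image of $\CG\otimes \mu^*\CL_\chi$ to $T$ is
$\CW_\chi^{\otimes 2}\otimes (\CW_\chi^\vee)^{\otimes 2}[-4]$, up to a Tate twist. The projection formula now gives
\begin{equation} \label{e:moment}
H^2(T,\CW_\chi^{\otimes 2}\otimes (\CW_\chi^\vee)^{\otimes 2})\simeq H^6(J,M\otimes \CL_\chi).
\end{equation}

\ssec{Proof of Proposition \ref{p:moment}, Step 2}

Next we bound the ordinary cohomology sheaves $\CH^i(M)$.

\begin{lem} \label{l:support} \hfill

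\smallskip

\noindent{\em(a)} For $i\leq 5$, the support of $\CH^i(M)$ has dimension $\leq 5-i$.

\smallskip

\noindent{\em(b)} The sheaf $\CH^6(M)$ is a two-dimensional skyscraper at $0$, and $\CH^i(M)=0$ for $i>6$.
\end{lem}

\sssec{}

The stalk of $\CH^i(M)$ at $x$ is $H^i(T\times \mu^{-1}(x),\CG)$. By Lemma \ref{l:gonality}, the point $\mu(y_1,\dots,y_4)$ determines the
\emph{divisor} $y_1+y_2-y_3-y_4$. Let $Y-Y\subset J$ be the set of classes $[y-y']$; it is closed of dimension $2$.
There are three kinds of points $x$ in the image of $\mu$, and we treat them in turn.

\medskip

Recall that for a complete variety of dimension $m$, cohomology vanishes in degrees $>2m$. In degree $2m$ it is the sum, over the components of dimension $m$,
of the coinvariants of the sheaf on a smooth dense open subset where it is lisse.

\sssec{Points $x\notin Y-Y$}

Here $\mu^{-1}(x)$ is finite, so the stalk vanishes in degrees $>2$. On $T\times \{(y_1,\dots,y_4)\}$, the sheaf $\CG$ is the tensor product of a constant sheaf with
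$$\CK_{y_1}\otimes \CK_{y_2}\otimes \CK^\vee_{y_3}\otimes \CK^\vee_{y_4}.$$

Let $E\subset Y^4$ be the three-dimensional locus where one of $y_2,y_3,y_4$ belongs to $\{y_1,\sigma y_1\}$. Suppose that $(y_1,\dots,y_4)\notin E$,
and let $t\in \tau^{-1}(y_1)$. By Sect. \ref{sss:K}, only the first factor is ramified at $t$. So the coinvariants vanish.
Thus the stalk in degree $2$ vanishes unless $x\in \mu(E)$.

\sssec{Points $x=[y-y']$ with $y\neq y'$}

Here $\mu^{-1}(x)$ is the union of the curve $\{(y,u,y',u)\,:\,u\in Y\}$ and its images under the transpositions $y_1\leftrightarrow y_2$ and $y_3\leftrightarrow y_4$.
So the stalk vanishes in degrees $>4$.

\medskip

Each component of $T\times \mu^{-1}(x)$ is a copy of $T\times Y$. On a dense open subset of it, $\CG$ is the tensor product of a constant sheaf with
$$(\CK_y\otimes \CK^\vee_{y'})\boxtimes \End(\CV).$$
If $y'\neq \sigma y$, then $\CK_y\otimes \CK^\vee_{y'}$ is ramified at the points of $\tau^{-1}(y)$, and the coinvariants vanish.
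Thus the stalk in degree $4$ vanishes unless $x=[y-\sigma y]$.

\sssec{The point $x=0$}

Here $\mu^{-1}(0)$ is the union of the two surfaces $\{y_1=y_3,\ y_2=y_4\}$ and $\{y_1=y_4,\ y_2=y_3\}$.
So the stalk vanishes in degrees $>6$.

\medskip

Each of the two components of $T\times \mu^{-1}(0)$ is a copy of $T\times Y^2$. On a dense open subset of it, $\CG$ is the pullback of
$\End(\CV)\boxtimes \End(\CV)$. As $\CV$ is geometrically irreducible on $Y$, each component contributes a line in degree $6$.

\sssec{}

These three cases prove Lemma \ref{l:support}(b). They also show that the support of $\CH^i(M)$ is contained in
$$
\begin{array}{lll}
\mu(Y^4), & \text{of dimension } \leq 4, & \text{for } i\leq 1;\\
\mu(E)\cup (Y-Y), & \text{of dimension } \leq 3, & \text{for } i=2;\\
Y-Y, & \text{of dimension } 2, & \text{for } i=3;\\
\{0\}\cup \{[y-\sigma y]\,:\,y\in Y\}, & \text{of dimension } \leq 1, & \text{for } i=4;\\
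\{0\}, & \text{of dimension } 0, & \text{for } i=5.
\end{array}
$$

\qed[Lemma \ref{l:support}]

\ssec{Proof of Proposition \ref{p:moment}, Step 3}

Let $M'$ be the ordinary truncation of $M$ in degrees $\leq 5$. Lemma \ref{l:support}(a) says that $M'$ lies in perverse degrees $\leq 5$.
Apply Theorem \ref{t:We} to each of its finitely many perverse cohomology sheaves. For $\chi$ outside a thin set, we obtain
$$H^i(J,M'\otimes \CL_\chi)=0 \quad \text{for } i>5.$$
For such $\chi$, the triangle $M'\to M\to \CH^6(M)[-6]$ gives
$$H^6(J,M\otimes \CL_\chi)\simeq H^0(J,\CH^6(M)\otimes \CL_\chi).$$
This space has dimension $2$ by Lemma \ref{l:support}(b). We conclude by \eqref{e:moment}.

\qed[Proposition \ref{p:moment}]

\section{The width of the transform} \label{s:width}

It remains to prove parts (b) and (c) of Theorem \ref{t:transform}.

\ssec{Proof of Theorem \ref{t:transform}(b), Step 1}

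We begin by choosing some auxiliary points.

\sssec{}

Put $w=\wid_b(\CV)$. Choose two distinct points $y,y'\in Y$ above $b$, and put $x_0=[y-y']$. The smallest slope of $\CV_y\otimes \CV^\vee_{y'}$ is $-w$.
Choose $t\in T$ such that $\CK_t$ is unramified at $y$ and at $y'$.

\medskip

Let $\Theta$ be covered by the sets \eqref{e:coset} attached to $(A_1,\psi_1),\dots,(A_s,\psi_s)$.

\begin{lem} \label{l:avoid}
There are points $a_i\in A_i(\kb)$ such that for every non-empty $I\subset \{1,\dots,s\}$,
$$x_0-a_I\notin Y-Y, \qquad \text{where } a_I:=\sum_{i\in I}a_i.$$
\end{lem}

\begin{proof}
For each $I$, the condition is open on the irreducible variety $\prod_i A_i$. So it is enough to show that $Y-Y$ contains no translate $A'$
of a non-zero abelian subvariety.

\medskip

By Lemma \ref{l:gonality}, the difference map $Y\times Y\to J$ is injective on points away from the diagonal. If $A'\subset Y-Y$, then some
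irreducible subvariety of $Y\times Y$ is generically purely inseparable over $A'$. This subvariety is rationally dominated by a Frobenius twist of $A'$.
One of the two projections then gives a non-constant rational map from an abelian variety to $Y$. This is impossible, since $Y$ has genus $\geq 2$.
\end{proof}

\sssec{}

Enlarge $k$ so that the curves, the maps between them, the sheaves $\CK$, $\CK^\vee$, $\CV$, the subvarieties $A_i$ and the points $t,y,y',a_i$
are all defined over $k$. Let $\alpha_1,\dots,\alpha_m$ be the distinct eigenvalues of Frobenius on $\CV_y\otimes \CV^\vee_{y'}$.
Enlarging $k$ once more, we may assume that no ratio $\alpha_i/\alpha_j$ with $i\neq j$ is a root of unity. We number them so that $v(\alpha_1)=-w\cdot v(q)$. Put
$$\theta_n=\Tr(\Frob^n,\CV_y\otimes \CV^\vee_{y'}).$$

\begin{lem} \label{l:n}
There is a constant $C$ such that for infinitely many $n$,
$$v(|J(k_n)|)+v(\theta_n)\leq -w\cdot v(q^n)+C.$$
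\end{lem}

\begin{proof}
Write $J(\kb)[p^\infty]\simeq (\BQ_p/\BZ_p)^\gamma$, and put $c=p\cdot |GL_\gamma(\mathbb F_p)|$. Frobenius acts on this group through an element of $GL_\gamma(\BZ_p)$.
For $n$ prime to $c$, this element and its $n$-th power generate the same closed subgroup. Hence $J(k_n)[p^\infty]=J(k)[p^\infty]$.
In particular, $v(|J(k_n)|)$ is constant for $n\equiv 1\bmod c$.

\medskip

We have $\theta_n=\sum_j e_j\alpha_j^n$ with positive integers $e_j$. The numbers $\alpha_j^c$ are distinct, so their Vandermonde matrix is invertible.
Hence $\alpha_1^n$ is a linear combination of
$$\theta_n,\ \theta_{n+c},\ \dots,\ \theta_{n+(m-1)c},$$
with coefficients independent of $n$. So for every $n$, at least one $n'\in \{n,n+c,\dots,n+(m-1)c\}$ satisfies
$v(\theta_{n'})\leq n'v(\alpha_1)+C'$, with $C'$ independent of $n$. Now take $n\equiv 1\bmod c$.
\end{proof}

\ssec{Proof of Theorem \ref{t:transform}(b), Step 2}

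We now express the traces of Frobenius on the $\End(\CW_\chi)$ as a Fourier transform.

\sssec{}

Fix $n$. Let $f$ and $f^\vee$ be the trace functions on $Y(k_n)$ of $\CK_t\otimes \CV$ and $\CK_t^\vee\otimes \CV^\vee$.
Define a function on $J(k_n)$ by
$$h(x)=\sum_{\substack{u,u'\in Y(k_n)\\ [u-u']=x}} f(u)f^\vee(u').$$

This function vanishes outside $Y-Y$. By Lemma \ref{l:gonality}, the sum defining $h(x_0)$ has the single term $f(y)f^\vee(y')$.
Since $\CK_t$ has finite order and is unramified at $y$ and $y'$, this term is $\theta_n$ times a root of unity. Thus
\begin{equation} \label{e:hx0}
v(h(x_0))=v(\theta_n).
\end{equation}

\sssec{}

For a character $\chi$ of $J(k_n)$, put
$$\widehat h(\chi)=\sum_xh(x)\chi(x)=\Big(\sum_uf(u)\chi(\iota u)\Big)\Big(\sum_{u'}f^\vee(u')\chi(\iota u')^{-1}\Big).$$
By the trace formula and Lemma \ref{l:Phi}, the two factors are the negatives of the traces of the Frobenius of $k_n$ on $\CW_{\chi,t}$ and on $\CW_{\chi,t}^\vee(-1)$.
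Hence $\widehat h(\chi)$ is $q^n$ times the trace of this Frobenius on $\End(\CW_{\chi,t})$. In particular,
\begin{equation} \label{e:hhat}
v(\widehat h(\chi))\geq (1-\wid_t(\CW_\chi))\cdot v(q^n).
\end{equation}

\ssec{Proof of Theorem \ref{t:transform}(b), Step 3}

The last step is to invert the Fourier transform without using the characters in $\Theta$.

\sssec{}

By Sect. \ref{sss:Lang}, all characters $\chi$ of $J(k_n)$ in the coset attached to $(A_i,\psi_i)$ take the same value at $a_i$.
Call this root of unity $\zeta_i$; if there are no such characters, put $\zeta_i=1$. Set
$$P(\chi)=\prod_{i=1}^s(\chi(a_i)-\zeta_i)=\sum_{I\subset \{1,\dots,s\}}c_I\cdot \chi(a_I).$$
The function $P$ takes values in $\CO_v$ and vanishes on $\Theta$. The coefficient $c_\emptyset=\prod_i(-\zeta_i)$ is a root of unity.

\sssec{}

Fourier inversion on $J(k_n)$ gives
$$\sum_\chi P(\chi)\,\widehat h(\chi)\,\chi(x_0)^{-1}=|J(k_n)|\cdot \sum_Ic_I\cdot h(x_0-a_I).$$
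On the left, only the characters $\chi\notin \Theta$ contribute. On the right, only $I=\emptyset$ contributes, by Lemma \ref{l:avoid}.
By the ultrametric inequality and \eqref{e:hx0}, there is $\chi\notin \Theta$ with
$$v(\widehat h(\chi))\leq v(|J(k_n)|)+v(\theta_n).$$

\sssec{}

Take $n$ as in Lemma \ref{l:n}. Together with \eqref{e:hhat}, the last inequality yields
$$\wid_t(\CW_\chi)\geq w+1-\frac{C}{v(q^n)}.$$
For $n$ large, the right-hand side exceeds $w+1-\epsilon$.

\qed[Theorem \ref{t:transform}(b)]

\ssec{Proof of Theorem \ref{t:transform}(c)}

\sssec{}

The idea is to recover $\CV$ from $\CW_\chi$ by transforming back. Fix $\chi$, and put
$$\CU=\CV\otimes \iota^*\CL_\chi, \qquad \CW=\CW_\chi, \qquad \CU'=R^1\pr_{Y*}(\CK^\vee\otimes \pr_T^*\CW).$$
By Lemma \ref{l:Phi}, $\CU'$ is a local system on $Y$.

\medskip

Compute $H^3(T\times Y,\CK^\vee\otimes (\CW\boxtimes \CU^\vee))$ by means of each of the two projections. Using Lemma \ref{l:Phi} again, we find
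$$H^2(Y,\CU'\otimes \CU^\vee)\simeq H^2(T,\CW\otimes \CW^\vee)(-1)\neq 0.$$
So the space of geometric maps $\CU'\to \CU$ is non-zero. Choose a Frobenius eigenvector in it. Since $\CU$ is geometrically irreducible,
we obtain a surjection from $\CU'$ onto a geometrically constant rank one twist of $\CU$. Consequently,
$$\wid(\CV)=\wid(\CU)\leq \wid(\CU').$$

\sssec{}

Put $w=\wid(\CW)$. By Sect. \ref{sss:Deligne}(4), applied to $\det(\CW)$, the average $\lambda$ of the slopes of $\CW$ is the same at all points.
Hence all slopes of $\CW$, at all points, lie in $[\lambda-w,\lambda+w]$.

\medskip

For $y\in Y$, let $T_y\subset T$ be the affine open subset on which $\CK_y$ is unramified. We have
$$\CU'_y=H^1_c(T_y,\CK_y^\vee\otimes \CW), \qquad (\CU'_y)^\vee=H^1_c(T_y,\CK_y\otimes \CW^\vee)(1).$$
Lemma \ref{l:integral}(a), applied to both groups, shows that the slopes of $\CU'_y$ lie in $[\lambda-w,\lambda+w+1]$.
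Therefore $\wid(\CV)\leq 2w+1$.

\sssec{}

Finally, the geometric isomorphism class of $\CW_\chi$ determines that of $\CU'$, and $\CU'$ has only finitely many irreducible quotients up to isomorphism.
So $\CV\otimes \iota^*\CL_\chi$ is determined up to finitely many choices.

\medskip

Take determinants, and recall that $\pi_1(Y)\to \pi_1(J)$ is surjective. We see that $\chi^{\on{rk}(\CV)}$ is determined up to finitely many choices.
The group $\widehat J$ has only finitely many elements of order dividing $\on{rk}(\CV)$, so the same is true of $\chi$.

\qed[Theorem \ref{t:transform}(c)]

\end{document}
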